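\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\cil}{\xrightarrow{\mathcal{L}}}
\newcommand{\cip}{\xrightarrow{p}}
\newcommand{\sumj}{\sum_{j=1}^{N_n}}
\newcommand{\sumk}{\sum_{k=1}^{[T_n]}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the quasi-likelihood asymptotics\\ for Student-L\'evy regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
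Masuda, Mercuri and Uehara proved asymptotic normality and polynomial tail bounds of every order for a two-step estimator in a regression model driven by a Student-$t$ L\'evy process. We give a short proof of these results, for all degrees of freedom and under weaker hypotheses. The derivatives of the Cauchy quasi-likelihood are rational functions of the noise, so their expectations are Laplace transforms of its characteristic function. This removes the local limit theorem from the argument. One Taylor expansion then bounds the estimation error by the score, which removes the large deviation theory. The second step reduces to a Lipschitz estimate for the sufficient statistic of an exponential family.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let a response $Y$ and an $\R^q$-valued covariate $X$ be linked by
\begin{equation}\label{model}
Y_t=X_t\cdot\mu+\sigma J_t,
\end{equation}
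and let both be recorded at the times $t_j=jh$, $0\le j\le[nT_n]$, where $h=1/n$ and $T_n\to\infty$. The process $X$ is c\`adl\`ag and adapted to a filtration $(\F_t)$, and it may depend on $J$. The noise $J$ is an $(\F_t)$-L\'evy process whose value at time $1$ has the Student density
\[
f(x;\nu)=\frac{\Gamma(\frac{\nu+1}{2})}{\sqrt\pi\,\Gamma(\frac\nu2)}\,(1+x^2)^{-(\nu+1)/2}.
\]
The unknown value $(\mu_0,\sigma_0,\nu_0)$ lies in a bounded convex open set $\Theta_\mu\times\Theta_\sigma\times\Theta_\nu$ with closure in $\R^q\times(0,\infty)^2$. In general $J_h$ has no convenient density. Its characteristic function, however, is $\varphi^h$, where
\begin{equation}\label{cf}
\varphi(u)=\frac{2^{1-\nu_0/2}}{\Gamma(\nu_0/2)}\,|u|^{\nu_0/2}K_{\nu_0/2}(|u|).
\end{equation}
Here the modified Bessel function $K_s$ is positive on $(0,\infty)$, and $K_s(u)\sim\sqrt{\pi/(2u)}\,e^{-u}$ as $u\to\infty$; see \cite[9.6.24, 9.6.25, 9.7.2]{AS}.

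Masuda, Mercuri and Uehara \cite{MMU} estimate $(\mu,\sigma)$ by a Cauchy quasi-likelihood, and then $\nu$ by a Student likelihood of the unit-time residuals. Their main result \cite[Theorems 2.2, 3.1 and 3.2]{MMU} is that the two estimators are jointly asymptotically normal and have polynomial tail bounds of every order. The proof has three substantial parts. The first is a weighted $L^1$ local limit theorem for $h^{-1}J_h$, which builds on \cite{Mas19} and on an expansion of the L\'evy density; for related estimates see \cite{CG} and \cite[Appendix C]{KM}. The second is the polynomial-type large deviation inequality of Yoshida \cite{Yos11}, of which \cite{Yos21} gives a streamlined form. The third is an analysis of the residuals on four separate events.

In this note we replace each of the three by a direct calculation.
\begin{enumerate}
\item The noise enters the Cauchy score and Hessian only through $(h^{-1}J_h-w)^{-p}$, with $p=1,2$ and $\im w>0$. We read off from \eqref{cf} that, under the expectation, $h^{-1}J_h$ can be replaced there by the constant $-i$, with an error $O(h\log(1/h))$ (Lemma \ref{lem:cauchy}). Neither the density of $J_h$ nor the L\'evy measure is needed.
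\item The same substitution turns the quasi-likelihood into an explicit function with a quadratic peak at the true value. The Hessians of the two functions are uniformly close. Taylor's formula then bounds the estimation error by the score, outside a negligible event (Section \ref{sec:proof1}).
\item The residuals enter the second step only through $\log(1+\ve^2)$. As a function of $(\mu,\sigma)$, this has a Lipschitz constant that does not involve the noise (Section \ref{sec:proof2}).
\end{enumerate}

Several ingredients are known. The use of one complex parameter for the Cauchy family, and the evaluation of Cauchy expectations by substituting that parameter, are developed by McCullagh \cite{McC}; see also \cite{OO}. Lemma \ref{lem:cauchy} is an approximate form of this rule. The summand in \eqref{Lambda} below is the Kullback--Leibler divergence between two Cauchy laws, computed in \cite{CN}. Comparing a contrast at its maximizer and at the true value is the classical ``basic inequality'' \cite{vdG}. Uniform control of Hessians by finite nets appears, for example, in \cite{MBM}, and moment bounds for estimators without large deviation inequalities appear in \cite{CI,NN}. The martingale decomposition of the score and the concavity of the second contrast are as in \cite{MMU}.

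The scope of the note is as follows.
\begin{itemize}
\item Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} contain the theorems of \cite{MMU} with the same numbers. The proof also shows that the identifiability hypothesis of \cite{MMU} can be dropped, and that a law of large numbers for the covariate is needed only for its second moments.
\item We do not revisit the variants \cite[Theorems 3.5 and 3.7]{MMU}, which concern asymptotic normality alone under different assumptions.
\end{itemize}

All probabilities are taken at the true parameter value. We write $|\cdot|$ for the Euclidean norm of a vector or array, $\|\cdot\|_K$ for the $L^K(P)$-norm, and $v^{\otimes2}=vv^\top$, without conjugation if $v$ is complex. We set $\Delta_jZ=Z_{t_j}-Z_{t_{j-1}}$ and $E^{j-1}[\,\cdot\,]=E[\,\cdot\,|\F_{t_{j-1}}]$. Constants $C$ are non-random and independent of $n$, and $b_n\lesssim b_n'$ means that $b_n\le Cb_n'$ for large $n$. Finally,
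\[
Z_n=O_*(b_n)\quad\text{means}\quad \|Z_n\|_K\lesssim b_n\ \text{ for every }K\ge2.
\]
By H\"older's inequality, such bounds can be multiplied.

\section{Cauchy quasi-likelihood analysis}\label{sec:cauchy}

\subsection{Construction and asymptotic results}

The first step uses the $N_n=[nB_n]$ increments in $[0,B_n]$, where
\begin{equation}\label{B}
B_n\le T_n,\qquad 1\lesssim B_n,\qquad B_n(\log n)^2/n\to0.
\end{equation}
Thus $n\lesssim N_n\lesssim n^2$ and $\sqrt{N_n}\,h\log(1/h)\to0$.

Put $a=(\mu,\sigma)$, $a_0=(\mu_0,\sigma_0)$, $A=\overline{\Theta_\mu\times\Theta_\sigma}$ and $\phi_1(y)=\pi^{-1}(1+y^2)^{-1}$. The estimator $\hat a_n=(\hat\mu_n,\hat\sigma_n)$ is any measurable maximizer over $A$ of
\[
\HH_{1,n}(a)=\sumj\log\left\{\frac1{h\sigma}\,\phi_1\!\left(\frac{\Delta_jY-\mu\cdot\Delta_jX}{h\sigma}\right)\right\}.
\]
The conditions on $X$ involve an adapted $\R^q$-valued process $X'$, which plays the role of its derivative. Suppressing the dependence on $n$, we write
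\[
\ep_j=\frac{\Delta_jJ}{h},\qquad z_j=\frac{\Delta_jX}{h},\qquad x_j=X'_{t_{j-1}},\qquad R_j=z_j-x_j,
\]
and we set $S_n=N_n^{-1}\sumj x_j^{\otimes2}$.

\begin{assump}\label{ass}
There are an adapted process $X'$, a number $\kappa\in(0,1/2]$ and a non-random positive definite matrix $S_0$ such that, for each $K\ge2$:
\begin{enumerate}
\item $\sup_{t\ge0}\|X'_t\|_K<\infty$;
\item $\displaystyle\max_{j\le[nT_n]}\|R_j\|_K\lesssim h^\kappa$ \ and \ $\displaystyle\sqrt{N_n}\max_{j\le N_n}\Big\|E^{j-1}\Big[R_j\,\frac{\p\phi_1}{\phi_1}(\ep_j)\Big]\Big\|_K\to0$;
\item $\|S_n-S_0\|_K\lesssim h^\kappa$.
\end{enumerate}
\end{assump}

Define the normalized score and the information matrix by
\[
\Delta_{a,n}=\frac1{\sqrt{N_n}}\,\p_a\HH_{1,n}(a_0),\qquad \Gamma_{a,0}=\frac1{2\sigma_0^2}\diag(S_0,1).
\]

\begin{thm}\label{thm:1}
Under \eqref{B} and Assumption \ref{ass}, the error $\hat u_{a,n}=\sqrt{N_n}(\hat a_n-a_0)$ satisfies
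\begin{gather}
\hat u_{a,n}=\Gamma_{a,0}^{-1}\Delta_{a,n}+o_p(1)\cil N(0,\Gamma_{a,0}^{-1}),\label{an1}\\
\sup_n\sup_{r>0}\,r^LP[|\hat u_{a,n}|>r]<\infty\quad\text{for every }L>0.\label{tail1}
\end{gather}
\end{thm}

\subsection{Covariate process}\label{sec:cov}

We check that the hypotheses of \cite[Theorem 2.2]{MMU} imply ours. The sampling condition there is $B_n\le T_n$ and $n^{\ep''}\lesssim B_n\lesssim n^{1-\ep'}$ for some $\ep',\ep''\in(0,1)$, which gives \eqref{B}. Items 1 and 2 of \cite[Assumption 2.1]{MMU} contain our items 1 and 2, with an exponent $c_X>0$ in place of $\kappa$. Item 3 there says that $N_n^{-1}\sumj F(x_j)$ converges to a constant in every $L^K$ at the rate $N_n^{-c_X'}$, where $c_X'>0$, for each $C^1$ function $F$ such that $F$ and $\p F$ grow at most polynomially. Item 4 there says that the limit $S_0$ for $F(x)=x^{\otimes2}$ is positive definite. Since $n\lesssim N_n$, Assumption \ref{ass} follows with $\kappa=\min(c_X,c_X',1/2)$.

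The remaining hypotheses of \cite[Theorem 2.2]{MMU} will not be used. They are the H\"older condition on $X'$, the law of large numbers for other $F$, and the differentiability and identifiability conditions on the limiting contrast.

\section{Student quasi-likelihood analysis}\label{sec:student}

\subsection{Construction and asymptotics}

For $1\le k\le[T_n]$ and $a\in A$, consider the unit-time residual
\[
\ve_k(a)=\sigma^{-1}\{Y_k-Y_{k-1}-\mu\cdot(X_k-X_{k-1})\}.
\]
The variables $\ve_k(a_0)=J_k-J_{k-1}$ are i.i.d.\ with density $f(\cdot\,;\nu_0)$. Put $\rho(\ve;\nu)=\log f(\ve;\nu)$. The estimator $\hat\nu_n$ maximizes
\[
\HH_{2,n}(\nu)=\sumk\rho(\ve_k(\hat a_n);\nu)
\]
over $\overline{\Theta_\nu}$. The densities $f(\cdot\,;\nu)$ form an exponential family, since
\begin{equation}\label{rho}
\rho(\ve;\nu)=\rho(0;\nu)-\frac{\nu+1}{2}\log(1+\ve^2).
\end{equation}
Differentiating $\int f(\ve;\nu)\,d\ve=1$ twice shows that, under $f(\cdot\,;\nu)$, the score $\p_\nu\rho$ has mean zero and variance
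\[
\gamma(\nu):=-\p_\nu^2\rho(\ve;\nu)=\frac14\left\{\psi_1\Big(\frac\nu2\Big)-\psi_1\Big(\frac{\nu+1}2\Big)\right\},\qquad \psi_1=\p^2\log\Gamma.
\]
The score is not constant, so $\gamma(\nu)>0$. It grows logarithmically, so it has moments of all orders. Set
\[
\Delta_{\nu,n}=\frac1{\sqrt{T_n}}\sumk\p_\nu\rho(\ve_k(a_0);\nu_0),\qquad \Gamma_{\nu,0}=\gamma(\nu_0).
\]

\begin{thm}\label{thm:2}
Assume \eqref{B}, Assumption \ref{ass} and $T_n/N_n\to0$. Then $\hat u_{\nu,n}=\sqrt{T_n}(\hat\nu_n-\nu_0)$ satisfies
\begin{gather}
\hat u_{\nu,n}=\Gamma_{\nu,0}^{-1}\Delta_{\nu,n}+o_p(1)\cil N(0,\Gamma_{\nu,0}^{-1}),\label{an2}\\
\sup_n\sup_{r>0}\,r^LP[|\hat u_{\nu,n}|>r]<\infty\quad\text{for every }L>0.\label{tail2}
\end{gather}
\end{thm}

\subsection{Joint asymptotic normality}

By \eqref{an1} and \eqref{an2}, the leading term of $(\hat u_{a,n},\hat u_{\nu,n})$ is\footnote{The symbol $M_n$ also denotes the leading term in \cite[Section 3.2]{MMU}. The formula displayed for it there omits the inverse information factors, which \eqref{an1} and \eqref{an2} require.}
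\[
M_n=(\Gamma_{a,0}^{-1}\Delta_{a,n},\ \Gamma_{\nu,0}^{-1}\Delta_{\nu,n}).
\]
Suppose, as in \cite{MMU}, that $B_n/T_n\to0$. Deleting the terms with $k\le\lceil B_n\rceil$ from $\Delta_{\nu,n}$ changes it by a centered variable of variance at most $\Gamma_{\nu,0}\lceil B_n\rceil/T_n\to0$. What remains is independent of $\F_{\lceil B_n\rceil}$, while $\Delta_{a,n}$ is $\F_{\lceil B_n\rceil}$-measurable. Hence the two components of $M_n$ converge jointly to independent normal limits.

For studentization, put
\[
\hat S_n=\frac1{N_n}\sumj z_j^{\otimes2},\qquad
\hat\Gamma_{a,n}=\frac1{2\hat\sigma_n^2}\diag(\hat S_n,1),\qquad
\hat\Gamma_{\nu,n}=\gamma(\hat\nu_n).
\]
Since $|z_j^{\otimes2}-x_j^{\otimes2}|\le|R_j|(2|x_j|+|R_j|)$, Assumption \ref{ass} gives $\hat S_n\cip S_0$. The estimators are consistent, so $(\hat\Gamma_{a,n},\hat\Gamma_{\nu,n})\cip(\Gamma_{a,0},\Gamma_{\nu,0})$. Slutsky's lemma now yields the following.

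\begin{thm}\label{thm:3}
If the hypotheses of Theorem \ref{thm:2} hold and $B_n/T_n\to0$, then
\[
\big(\hat\Gamma_{a,n}^{1/2}\hat u_{a,n},\ \hat\Gamma_{\nu,n}^{1/2}\hat u_{\nu,n}\big)
=\diag\big(\hat\Gamma_{a,n}^{1/2},\hat\Gamma_{\nu,n}^{1/2}\big)M_n+o_p(1)\cil N(0,I_{q+2}).
\]
\end{thm}

\section{Proofs}\label{sec:proofs}

We use two standard facts about vector-valued martingale differences. The first is Burkholder's inequality \cite[Theorem 2.10]{HH}, combined with Minkowski's:
\begin{equation}\label{burk}
\Big\|\sum_{j=1}^m\xi_j\Big\|_K\le C_K\sqrt m\,\max_{j\le m}\|\xi_j\|_K,\qquad K\ge2.
\end{equation}
The second is the martingale central limit theorem \cite[Chapter VII, \S8]{Shi}. It states that, for a martingale difference array $(\xi_{n,j})$, if $\sum_jE^{j-1}[\xi_{n,j}^{\otimes2}]\cip\Sigma$ with $\Sigma$ non-random and $\sum_jE|\xi_{n,j}|^4\to0$, then $\sum_j\xi_{n,j}\cil N(0,\Sigma)$.

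For each fixed $n$, the variables $\hat u_{a,n}$ and $\hat u_{\nu,n}$ are bounded. By Markov's inequality, \eqref{tail1} and \eqref{tail2} therefore follow once these variables are shown to be $O_*(1)$.

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:proof1}

Replace $Y$ by $(Y-\mu_0\cdot X)/\sigma_0$ and $a$ by $(\mu-\mu_0,\sigma)/\sigma_0$. This adds a constant to $\HH_{1,n}$ and multiplies $\hat u_{a,n}$, $\Delta_{a,n}$ and $\Gamma_{a,0}$ by $\sigma_0^{-1}$, $\sigma_0$ and $\sigma_0^2$, respectively. So in this subsection we may assume that $a_0=(0,1)$.

For $y\in\R\cup\{-i\}$, $x\in\R^q$ and $a\in A$, define
\[
\ell(y,x;a)=\log\sigma-2\log|y-\mu\cdot x-i\sigma|.
\]
Up to a constant, $\HH_{1,n}(a)=\sumj\ell(\ep_j,z_j;a)$. Regarding $(x,i)$ as a vector in $\mathbb C^{q+1}$, we have
\begin{equation}\label{hess}
\p_a^2\ell=\p_a^2\log\sigma+2\re g,\qquad
g(y,x;a):=\frac{(x,i)^{\otimes2}}{(y-\mu\cdot x-i\sigma)^2}.
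\end{equation}
Since $|y-\mu\cdot x-i\sigma|\ge\min_A\sigma>0$ and $A$ is bounded,
\begin{equation}\label{gbound}
|g|+|\p_xg|+|\p_ag|\le C(1+|x|)^3
\end{equation}
uniformly in $y$ and $a$.

We compare $\YY_n(a):=N_n^{-1}\{\HH_{1,n}(a)-\HH_{1,n}(a_0)\}$ with the function $-\Lambda_n(a)$ obtained from it by substituting $(-i,x_j)$ for $(\ep_j,z_j)$. Explicitly,
\begin{equation}\label{Lambda}
\begin{split}
\Lambda_n(a)&:=\frac1{N_n}\sumj\{\ell(-i,x_j;a_0)-\ell(-i,x_j;a)\}\\
&\phantom{:}=\frac1{N_n}\sumj\log\left(1+\frac{(\mu\cdot x_j)^2+(\sigma-1)^2}{4\sigma}\right).
\end{split}
\end{equation}
At $a_0$, this function and its gradient vanish, and its Hessian is $\frac12\diag(S_n,1)$. Let $\lambda>0$ be the smallest eigenvalue of $S_0$, and put
\[
W_n=\frac1{N_n}\sumj(1+|x_j|+|z_j|)^4,\qquad
\delta_n=\sup_{a\in A}\big|\p_a^2(\YY_n+\Lambda_n)(a)\big|.
\]
Assumption \ref{ass} gives $W_n=O_*(1)$. We need three lemmas, stated under the hypotheses of the theorem.

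\begin{lem}\label{lem:peak}
There is a constant $c>0$ such that, if $|S_n-S_0|\le\lambda/2$, then $\Lambda_n(a)\ge c\,|a-a_0|^2/W_n$ for all $a\in A$.
\end{lem}

\begin{lem}\label{lem:hess}
$\delta_n=O_*(h^{\kappa/2})$.
\end{lem}

\begin{lem}\label{lem:score}
$\Delta_{a,n}=O_*(1)$ and $\Delta_{a,n}\cil N(0,\Gamma_{a,0})$.
\end{lem}

To deduce the theorem, consider the event
\[
G_n=\{|S_n-S_0|\le\lambda/2,\ W_n\delta_n\le c\}.
\]
Both $S_n-S_0$ and $W_n\delta_n$ are $O_*(h^{\kappa/2})$, so $P[G_n^c]\lesssim n^{-L}$ for every $L$. Write $v=\hat a_n-a_0$ and apply Taylor's formula to $\YY_n+\Lambda_n$ on the convex set $A$. On $G_n$, this and Lemma \ref{lem:peak} give
\[
0\le\YY_n(\hat a_n)
\le\frac{|\Delta_{a,n}||v|}{\sqrt{N_n}}+\frac{\delta_n}2|v|^2-\Lambda_n(\hat a_n)
\le\frac{|\Delta_{a,n}||v|}{\sqrt{N_n}}-\frac{c}{2W_n}|v|^2.
\]
Off $G_n$ we use only that $A$ is bounded. Since $N_n\lesssim n^2$, we obtain
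\[
|\hat u_{a,n}|\le\frac2c\,W_n|\Delta_{a,n}|+C\sqrt{N_n}\,\mathbf 1_{G_n^c}=O_*(1),
\]
which proves \eqref{tail1}.

In particular $v\cip0$, so $\hat a_n$ is an interior point of $A$ with probability tending to one. On that event $\p_a\YY_n(\hat a_n)=0$, that is,
\[
\Delta_{a,n}=\Gamma_n\hat u_{a,n},\qquad \Gamma_n:=-\int_0^1\p_a^2\YY_n(a_0+sv)\,ds.
\]
By \eqref{hess} and \eqref{gbound}, $\p_a^2\Lambda_n$ is Lipschitz with constant $CW_n$. Hence
\[
\big|\Gamma_n-\tfrac12\diag(S_n,1)\big|\le\delta_n+CW_n|v|\cip0.
\]
Thus $\Gamma_n\cip\Gamma_{a,0}$, and \eqref{an1} follows from Lemma \ref{lem:score}.

It remains to prove the lemmas. Apart from symmetry, the next estimate is all that we need to know about the law of $\ep_1=h^{-1}J_h$.

\begin{lem}\label{lem:cauchy}
For $s>0$ and $p\in\{1,2\}$,
\[
\sup_{\im w\ge s}\big|E[(\ep_1-w)^{-p}]-(-i-w)^{-p}\big|\lesssim h\log(1/h).
\]
\end{lem}

\subsubsection{Proof of Lemma \ref{lem:peak}}

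Write the summand in \eqref{Lambda} as $\log(1+r_j)$. If $|S_n-S_0|\le\lambda/2$, then
\[
\bar r:=\frac1{N_n}\sumj r_j=\frac{\mu^\top S_n\mu+(\sigma-1)^2}{4\sigma}\ge C^{-1}|a-a_0|^2.
\]
By compactness of $A$, we also have $r_j(1+r_j)\le C(1+|x_j|)^4|a-a_0|^2$. The Cauchy--Schwarz inequality and the bound $r/(1+r)\le\log(1+r)$ give
\[
\bar r^{\,2}\le\bigg(\frac1{N_n}\sumj\frac{r_j}{1+r_j}\bigg)\bigg(\frac1{N_n}\sumj r_j(1+r_j)\bigg)
\le C\Lambda_n(a)\,W_n|a-a_0|^2.
\]
The two displays prove the lemma.\qed

\subsubsection{Proof of Lemma \ref{lem:hess}}

By \eqref{hess}, we have $\delta_n\le2\sup_A|Q_n|$, where
\[
Q_n(a)=\frac1{N_n}\sumj\{g(\ep_j,z_j;a)-g(-i,x_j;a)\}.
\]
Fix $a$, put $g_j=g(\ep_j,x_j;a)$, and split the $j$th summand as
\[
\{g(\ep_j,z_j;a)-g_j\}+\{g_j-E^{j-1}[g_j]\}+\{E^{j-1}[g_j]-g(-i,x_j;a)\}.
\]
By \eqref{gbound}, the first term has norm at most $C(1+|x_j|+|z_j|)^3|R_j|$. The second is a martingale difference, bounded in every $L^K$, to which \eqref{burk} applies. For the third, recall that $x_j$ is $\F_{t_{j-1}}$-measurable and $\ep_j$ is independent of $\F_{t_{j-1}}$. Lemma \ref{lem:cauchy} with $p=2$ and $w=\mu\cdot x_j+i\sigma$ therefore bounds it by $C(1+|x_j|)^2h\log(1/h)$. Altogether,
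\[
\sup_{a\in A}\|Q_n(a)\|_K\lesssim h^\kappa+N_n^{-1/2}+h\log(1/h)\lesssim h^\kappa.
\]

Now take an $h^{\kappa/2}$-net $A_n$ of $A$ with at most $Ch^{-\kappa(q+1)/2}$ points. By \eqref{gbound}, $Q_n$ is Lipschitz with constant $CW_n$. So for every $K\ge q+1$,
\[
\Big\|\sup_A|Q_n|\Big\|_K\le(\#A_n)^{1/K}\max_{a\in A_n}\|Q_n(a)\|_K+Ch^{\kappa/2}\|W_n\|_K\lesssim h^{\kappa/2}.
\]
Smaller $K$ are covered by monotonicity of the norms.\qed

\subsubsection{Proof of Lemma \ref{lem:score}}

Consider the point of the unit circle
\[
U_j=1+\frac{2i}{\ep_j-i}=\alpha_j+i\beta_j,\qquad
\alpha_j=\frac{\ep_j^2-1}{\ep_j^2+1},\qquad
\beta_j=\frac{2\ep_j}{\ep_j^2+1}=-\frac{\p\phi_1}{\phi_1}(\ep_j).
\]
The function $1+2i/(y-i)$ vanishes at $y=-i$. Hence Lemma \ref{lem:cauchy} with $w=i$ gives $|E[U_1]|+|E[U_1^2]|\lesssim h\log(1/h)$. Taking real parts and using $\alpha_1^2+\beta_1^2=1$ and \eqref{B}, we get
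\[
\sqrt{N_n}\,E[\alpha_1]\to0,\qquad E[\alpha_1^2]\to\tfrac12,\qquad E[\beta_1^2]\to\tfrac12.
\]
Also $E[\beta_1]=E[\alpha_1\beta_1]=0$, because $\ep_1$ is symmetric.

Since $\p_a\ell(\ep_j,z_j;a_0)=(z_j\beta_j,\alpha_j)$, we can write
\[
\Delta_{a,n}=\frac1{\sqrt{N_n}}\sumj\xi_j+\bigg(\frac1{\sqrt{N_n}}\sumj R_j\beta_j,\ \sqrt{N_n}\,E[\alpha_1]\bigg),
\qquad \xi_j:=(x_j\beta_j,\ \alpha_j-E[\alpha_1]).
\]
The second term tends to zero in every $L^K$. Indeed, centering $R_j\beta_j$ conditionally and using \eqref{burk} and item 2 of Assumption \ref{ass}, we find
\[
\bigg\|\frac1{\sqrt{N_n}}\sumj R_j\beta_j\bigg\|_K
\le 2C_K\max_{j\le N_n}\|R_j\|_K+\sqrt{N_n}\max_{j\le N_n}\big\|E^{j-1}[R_j\beta_j]\big\|_K\to0.
\]
The $\xi_j$ are martingale differences, uniformly bounded in every $L^K$. So the first term is $O_*(1)$ by \eqref{burk}, and $N_n^{-2}\sumj E|\xi_j|^4\to0$. Finally,
\[
\frac1{N_n}\sumj E^{j-1}[\xi_j^{\otimes2}]=\diag\big(E[\beta_1^2]\,S_n,\ \var\alpha_1\big)\cip\Gamma_{a,0},
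\]
and the martingale central limit theorem applies.\qed

\subsubsection{Proof of Lemma \ref{lem:cauchy}}

The function $e^u\varphi(u)(1+u)^{(1-\nu_0)/2}$ is continuous and positive on $[0,\infty)$. By \eqref{cf} and the asymptotics of the Bessel function, it has a finite positive limit at infinity. Its logarithm is therefore bounded, so that
\[
|\log\varphi(u)+u|\le C\log(2+u),\qquad u\ge0.
\]
The exponential function is $1$-Lipschitz on $(-\infty,0]$, whence
\begin{equation}\label{cfdiff}
\big|\varphi(u/h)^h-e^{-u}\big|\le h\big|\log\varphi(u/h)+u/h\big|\le Ch\{\log(1/h)+\log(2+u)\}.
\end{equation}
For $p\in\{1,2\}$ and $\im y\le0<\im w$, we have
\[
(y-w)^{-p}=i^p\int_0^\infty u^{p-1}e^{iuw}e^{-iuy}\,du.
\]
Apply this to $y=\ep_1$ and to $y=-i$. By Fubini's theorem,
\[
E[(\ep_1-w)^{-p}]-(-i-w)^{-p}=i^p\int_0^\infty u^{p-1}e^{iuw}\big\{\varphi(u/h)^h-e^{-u}\big\}\,du.
\]
Since $|e^{iuw}|\le e^{-su}$, the lemma follows from \eqref{cfdiff}.\qed

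\subsection{Proof of Theorem \ref{thm:2}}\label{sec:proof2}

Writing $\ve=\ve_k(a)$, we have
\[
\p_a\log\{1+\ve_k(a)^2\}=-\frac1\sigma\left(\frac{2\ve}{1+\ve^2}\,(X_k-X_{k-1}),\ \frac{2\ve^2}{1+\ve^2}\right).
\]
On $A$, this gradient has norm at most $C(1+|X_k-X_{k-1}|)$, however large the noise is. Moreover, $X_k-X_{k-1}$ is the average of the $z_j$ with $(k-1)n<j\le kn$. It is therefore bounded in every $L^K$, uniformly in $k\le[T_n]$. Put $\hat\Delta_n=T_n^{-1/2}\p_\nu\HH_{2,n}(\nu_0)$. By \eqref{rho}, the mean value theorem and $\hat u_{a,n}=O_*(1)$,
\begin{equation}\label{plug}
|\hat\Delta_n-\Delta_{\nu,n}|\le\frac{C|\hat a_n-a_0|}{\sqrt{T_n}}\sumk(1+|X_k-X_{k-1}|)=O_*\big(\sqrt{T_n/N_n}\big).
\end{equation}
The summands of $\Delta_{\nu,n}$ are i.i.d.\ and centered, with variance $\Gamma_{\nu,0}$ and moments of all orders. Hence $\Delta_{\nu,n}=O_*(1)$ by \eqref{burk}, and $\Delta_{\nu,n}\cil N(0,\Gamma_{\nu,0})$.

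Since $\p_\nu^2\HH_{2,n}(\nu)=-[T_n]\gamma(\nu)$, we have
\begin{equation}\label{score2}
\frac1{\sqrt{T_n}}\,\p_\nu\HH_{2,n}(\hat\nu_n)=\hat\Delta_n-\gamma_n\hat u_{\nu,n},\qquad
\gamma_n:=\frac{[T_n]}{T_n}\int_0^1\gamma\big(\nu_0+s(\hat\nu_n-\nu_0)\big)\,ds,
\end{equation}
and $\gamma_n\ge\frac12\min_{\overline{\Theta_\nu}}\gamma>0$ once $T_n\ge1$. Moving from $\hat\nu_n$ towards $\nu_0$ cannot increase $\HH_{2,n}$, so $\hat u_{\nu,n}\,\p_\nu\HH_{2,n}(\hat\nu_n)\ge0$, even if $\hat\nu_n$ is an endpoint. Multiplying \eqref{score2} by $\hat u_{\nu,n}$, we obtain
\[
|\hat u_{\nu,n}|\le|\hat\Delta_n|/\gamma_n=O_*(1),
\]
which proves \eqref{tail2}. It follows that $\hat\nu_n\cip\nu_0$. Thus $\gamma_n\cip\Gamma_{\nu,0}$, and the left side of \eqref{score2} vanishes with probability tending to one. Together with \eqref{plug} and $T_n/N_n\to0$, this gives \eqref{an2}.\qed

\end{document}
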